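\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\mathrm{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Deterministic Approximation of Graph Sums]
{Graph Sums Can Be Approximated in Deterministic Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach an $N\times N$ contraction $T_e$ to each edge of a graph $G$. We show
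that
\[
S(G)=\sum_{x:V\to[N]}\ \prod_{e=(u,v)}T_e(x_u,x_v)
\]
can be computed, up to $\eps$ times its largest possible modulus, by a
deterministic algorithm that is polynomial in $N$, $1/\eps$ and the size of
$G$. This holds for every graph if the entries are non-negative, and for
complex entries if $G$ has no minimal edge cut of size three. In these cases
the operator norm scale of the quantum algorithm of Arad and Landau requires
neither a quantum computer nor randomness. We apply this to dense Ising models
with signed couplings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a directed graph, with loops and multiple edges allowed, and
let an $N\times N$ matrix $T_e$ be given for each edge. We are concerned with
computing the \emph{graph sum}
\begin{equation}\label{eq:sum}
S(G):=\sum_{x:V\to[N]}\ \prod_{e=(u,v)\in E}T_e(x_u,x_v),
\qquad [N]=\{1,\dots,N\}.
\end{equation}
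This is the partition function of a spin system with $N$ states on $G$; the
parameters are called \emph{physical} if all entries are non-negative. After
rescaling we may assume that each $T_e$ is a \emph{contraction}, that is,
$\|T_e\|\le1$ in the operator norm. Reversing an edge amounts to transposing
its matrix, so directions will be suppressed.

Exact evaluation is $\#$P-hard already for $N=2$ \cite{DG}, and the standard
dynamic programming takes time exponential in the treewidth of $G$. It is
therefore natural to allow an error which is a small fraction of the largest
value that $|S(G)|$ can take. This value is known.

\begin{notation}
1) For a non-empty proper subset $X\subset V$, the edges between $X$ and
$V\setminus X$ form a \emph{cut}, whose size we denote by $\partial X$. A
\emph{bond} is a non-empty cut which is minimal under inclusion, and a
\emph{bridge} is a bond of size one. A graph is \emph{$k$-edge connected} if
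all its cuts have size at least $k$.

2) The components which remain when all bridges are deleted will be called
\emph{blocks}. The blocks and bridges form a forest. We let $\rr(G)$ be the
number of isolated vertices of this forest plus half the number of its
vertices of degree one.
\end{notation}

\begin{theorem}[Mingo and Speicher \cite{MS}]\label{thm:MS}
Let all $T_e$ be contractions.

$1)$ We have $|S(G)|\le N^{\rr(G)}$, and equality is attained for a suitable
choice of the $T_e$.

$2)$ Let $G$ be $2$-edge connected and $a,b\in V$. Let $M_{ab}(i,j)$ be the
sum \eqref{eq:sum} restricted to $x_a=i$, $x_b=j$. Then $M_{ab}$ is a
contraction.
\end{theorem}

The two-edge connected case of 1) appears in the book of Bai and Silverstein
\cite{BS}. Part 2) is the operator estimate of \cite[Sections 3 and 4]{MS},
stated there for $a\ne b$; for $a=b$, join $a$ to a new vertex by two identity
edges.

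Arad and Landau \cite{AL} gave a quantum algorithm for additive approximation
of tensor networks. Applied to \eqref{eq:sum}, with each edge traversed from
one end to the other, it has error $\eps N^{\beta}\prod_e\|T_e\|$. The
exponent $\beta$ depends on the order of the vertices, and $\beta\ge\rr(G)$ by
Theorem \ref{thm:MS}. They left open whether their error scales are
non-trivial for spin systems with physical parameters. Van den Nest
\cite{VdN} matched their scale for Potts-type models by a classical sampling
algorithm, and Stahlke \cite{St} showed that sampling applies whenever the
operators involved remain bounded after taking entrywise absolute values.
These algorithms are randomized. For general non-negative tensor networks,
additive approximation at an $\ell^1$ scale is BPP-complete \cite{JCSH}. The
question we address is: what can be done for graph sums without randomness?

Our main theorem reaches the optimal exponent $\rr(G)$ deterministically,
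whatever the treewidth of $G$.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a deterministic algorithm with the
following property. Let contractions $T_e$ and $0<\eps<1$ be given, and
suppose that one of the following holds:
\begin{itemize}
\item[(a)] all entries of the $T_e$ are non-negative;
\item[(b)] $G$ has no bond of size three.
\end{itemize}
Then the algorithm uses at most $\bigl(2N(|V|+|E|)/\eps\bigr)^C$ arithmetic
operations and returns a number $\tilde S$ with
\[
|\tilde S-S(G)|\le\eps N^{\rr(G)} .
\]
\end{theorem}

For rational input the algorithm is polynomial in the bit model as well. Case
(a) settles the question of Arad and Landau for the operator norm scale. Case
(b) allows arbitrary complex parameters, and includes all graphs with even
degrees and all $4$-edge connected graphs.

\begin{example}\label{ex}
Let $G$ be the square lattice on a torus, and let each $T_e$ be a unitary
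matrix with all entries of modulus $N^{-1/2}$. Each of the $N^{|V|}$ terms of
\eqref{eq:sum} has modulus $N^{-|V|}$. Thus, for an error $N^{-10}$, no small
family of terms carries the absolute sum, and cancellations have to be used.
Suppose now that we carry out the summation over a single vertex. This gives
a function of its four neighbours. When one argument is fixed, this function
has $\ell^2$ norm at most $1$, whereas the corresponding sum of absolute
values has $\ell^2$ norm $N^{1/2}$. We will see that this local gain suffices.
\end{example}

As an application we consider the Ising partition function
\[
Z(J):=2^{-N}\sum_{s\in\{\pm1\}^N}\exp\bigl(\tfrac12s^tJs\bigr).
\]
If $\lambda_{\max}(J)-\lambda_{\min}(J)<1$, then Glauber dynamics mixes
rapidly, and this yields a randomized approximation scheme \cite{EKZ}; see
also \cite{BB}. Beyond this threshold the problem is hard \cite{GKK}.
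Deterministic algorithms are mostly based on the interpolation method of
Barvinok \cite{Ba}, which runs in polynomial time on graphs of bounded degree
\cite{PR}. Yin and Zhang \cite{YZ} treat Ising models on graphs of unbounded
degree, Yi \cite{Yi} treats couplings with entries of order $1/N$, and Bencs,
Huang, Lee, Liu and Regts \cite{BHLLR} obtain quasi-polynomial time for
Gaussian random couplings. The next theorem is a worst-case result, in which
the entries may have arbitrary signs and size $N^{-1/2}$ up to logarithms.

\begin{theorem}\label{thm:ising}
For each $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that the
following holds. Let $0<\eps<1/2$, and let $J$ be real symmetric with zero
diagonal and $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\gamma$. Suppose that
each row of $J$ has Euclidean norm at most $(C_\gamma\log(N/\eps))^{-12}$.
Then $\log Z(J)$ can be computed within $\eps$, deterministically, with
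$(N/\eps)^{C_\gamma}$ operations.
\end{theorem}

For instance, this covers the Hopfield couplings $\beta\,\Xi\Xi^t/N$ for every
$N\times P$ matrix of signs $\Xi$ such that $0\le\beta\|\Xi\|^2/N\le1-\gamma$
and $P\le N(C_\gamma\log(N/\eps))^{-24}$. The diagonal is then constant and
can be removed.

\begin{remark}
We do not know whether Theorem \ref{thm:main} holds for signed matrices on
graphs with bonds of size three, such as cubic graphs. We also do not treat
the other error scales that can be obtained from \cite{AL}, and we do not
remove the condition on the rows in Theorem \ref{thm:ising}. The exponents
that our proofs give are very large.
\end{remark}

Let us describe the strategy. If the terms $W$ of a sum satisfy
$\sum|W|^{1-\theta}\le N$ for a fixed $\theta>0$, then polynomially many terms
carry all but a negligible part of it. Example \ref{ex} shows that the terms
of \eqref{eq:sum} fail to have this property. Our main estimate, Proposition
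\ref{prop:prime}, says that they acquire it once the summation over a maximal
independent set of suitable vertices has been carried out, provided that $G$
has no non-trivial cut of size at most four. Small cuts are removed by
replacing one of their sides by a tensor.

Section \ref{sec:net} introduces the tensors needed for this. Section
\ref{sec:est} contains the estimates for graphs without small cuts. Theorem
\ref{thm:main} is proved in Section \ref{sec:gen}, and Theorem
\ref{thm:ising} in Section \ref{sec:ising}.

\section{Generalization to Networks}\label{sec:net}

We now give each half-edge $h$ its own index $x_h\in[N]$. The \emph{state}
$x_v$ of a vertex is the tuple of indices on its half-edges, and $x_U$ denotes
the tuple of states of a set $U$ of vertices.

\begin{definition}\label{def:net}
A \emph{network} consists of a connected graph with at least one edge, a
contraction $T_e(x_h,x_{h'})$ for each edge $e=\{h,h'\}$, and a tensor
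$B_v(x_v)$ for each vertex, such that
\begin{equation}\label{eq:l1}
\|B_v\|_*:=\max_{h\text{ at }v}\ \max_{i\in[N]}\ \sum_{x_v:\,x_h=i}|B_v(x_v)|\le1,
\end{equation}
and such that, if $v$ has degree at least five, $B_v$ vanishes unless all its
indices agree. Its \emph{value} is $\sum_x\prod_vB_v\prod_eT_e$.
\end{definition}

A graph sum is the value of the network in which $B_v$ is the indicator that
all indices at $v$ agree. In any network, each $B_v$ has at most $N^4$
non-zero entries, all of modulus at most $1$. If the indices of $B_v$ are
divided into two non-empty groups, the resulting matrix has absolute row and
column sums at most $1$. By the Schur test it is a contraction.

We use the theorem of Nash-Williams and Tutte \cite{NW,Tu}: a graph has $k$
edge-disjoint spanning trees if, for each partition of its vertices into $p$
parts, at least $k(p-1)$ edges join different parts. In particular a $4$-edge
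connected graph has two.

\begin{lemma}\label{lem:trees}
Let $X$ be a set of vertices of a network such that the induced subgraph has
two edge-disjoint spanning trees. Let $h$ be a half-edge at a vertex of $X$,
and $i\in[N]$. Then
\[
\sum_{x_X:\,x_h=i}\ \prod_{v\in X}|B_v|\prod_{e\text{ inside }X}|T_e|\le1 .
\]
\end{lemma}

\begin{proof}
If $F_1,F_2$ are the trees, the product over the edges is at most
$\frac12\prod_{F_1}|T_e|^2+\frac12\prod_{F_2}|T_e|^2$. For each of the two
terms, root the tree at the vertex of $h$ and sum from the leaves inwards. By
\eqref{eq:l1}, and because rows and columns of a contraction have norm at most
$1$, each vertex contributes a factor at most $1$.
\end{proof}

Let $U$ be a set of vertices. By a \emph{link} we mean a function $R$ of two,
three or four indices, situated at distinct vertices of $U$, such that
$\sum|R|^2\le1$ whenever one index is fixed and the others are summed. The
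matrix of an edge which is not a loop is a link.

\begin{lemma}\label{lem:list}
Let $W(x_U)$ be the product of the $B_v$ for $v\in U$, of links which connect
$U$, and of further factors of modulus at most $1$, all given by tables.
Suppose that $\sum|W|^{1-\theta}\le N$, where $\theta>0$ is fixed. Then
$\sum W$ can be computed within $\eta$ in time polynomial in $N$, $1/\eta$ and
the number of factors. The output is a partial sum of $\sum W$.
\end{lemma}

\begin{proof}
Put $\tau=(\eta/N)^{1/\theta}$. The terms with $|W|<\tau$ contribute at most
$\tau^\theta N=\eta$, so it is enough to list the others.

Start from one vertex, and repeatedly add a link which meets both the vertices
reached so far and some new ones. Give an assignment of states to the vertices
reached the weight $\prod|B_v|\prod|R|^2$, taken over these vertices and the
links added. By \eqref{eq:l1} and the definition of a link, the total weight
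is at most $N$ at every stage. So at most $N/\tau^2$ assignments have weight
at least $\tau^2$, and we keep only these. If $|W(x_U)|\ge\tau$, then all
restrictions of $x_U$ have weight at least $|W(x_U)|^2$ and are kept. Each
stage adds at most three vertices, so an assignment has at most $N^{12}$
extensions to be examined.
\end{proof}

\section{Estimates for Graphs without Small Cuts}\label{sec:est}

For non-negative matrices no preliminary summation is needed.

\begin{proposition}\label{prop:pos}
Let $G$ be $3$-edge connected and let the $T_e$ be contractions with
non-negative entries. Then the terms $W$ of \eqref{eq:sum} satisfy
$\sum W^{2/3}\le N$.
\end{proposition}

\begin{proof}
By continuity we may assume that all entries are positive. A positive
contraction $T$ has positive top singular vectors $\xi,\zeta$, which satisfy
$T\xi\le\zeta$ and $T^t\zeta\le\xi$ entrywise. Hence $T=\sqrt{PQ}$ entrywise,
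where
\[
P(i,j)=T(i,j)\,\xi_j/\zeta_i,\qquad Q(i,j)=T(i,j)\,\zeta_i/\xi_j,
\]
and $\sum_jP(i,j)\le1$, $\sum_iQ(i,j)\le1$. Replace each edge which is not a
loop by two opposite arcs, carrying these two substochastic kernels. Every
non-empty proper set of vertices is entered by at least three arcs. By the
theorem of Edmonds \cite{Ed} there are thus three arc-disjoint spanning trees
directed away from a common root. Let $p_1,p_2,p_3$ be the products of the
kernels along them. Then $\sum_xp_j\le N$ and $W\le(p_1p_2p_3)^{1/2}$, so that
$W^{2/3}\le(p_1+p_2+p_3)/3$.
\end{proof}

\begin{definition}
A graph is \emph{prime} if it has at least two vertices, has no loops, is
$4$-edge connected, and each cut of size four has a single vertex as one of
its sides.
\end{definition}

For the rest of this section $\Gamma=(V,E)$ is a prime graph with $|V|\ge4$.
Two vertices of degree four are then joined by at most one edge, since
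otherwise they would form a set with $\partial\le4$.

\begin{lemma}\label{lem:cover}
The vertices of degree four can be covered by $340$ independent sets $Y$ of
such vertices, for each of which $\Gamma-Y$ is connected.
\end{lemma}

\begin{proof}
Colour the vertices of degree four with $17$ colours, so that two of them
differ if they are adjacent or have a common neighbour of degree four. Fix a
colour class $K$. Replace each edge meeting $K$ by $9$ parallel copies, and
each other edge by $20$ copies. We claim that the new graph has $20$
edge-disjoint spanning trees.

Consider a partition into $p$ parts. If $p=2$, at least $36$ copies cross it.
If $p\ge3$, each part $P$ is a single vertex of degree four or has
$\partial P\ge5$. Let a crossing edge which meets $K$ give $5$ of its copies
to its end in $K$ and $4$ to its other end. Let any other crossing edge give
$10$ copies to each end. A single vertex of $K$ receives $20$ copies. Any
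other single vertex of degree four has at most one edge to $K$ and receives at
least $34$. Each remaining part receives at least $5\cdot4$. So at least $20p$
copies cross, and the claim follows.

A vertex of $K$ has total degree at most $36$ in the $20$ trees, so it is a
leaf of one of them. For each colour class and each of its trees, take as $Y$
the set of leaves of the tree that lie in the class.
\end{proof}

Consider now a network on $\Gamma$. Among the vertices of degree four whose
neighbours all have degree four, choose a maximal independent set $I$. Each
$u\in I$ has four distinct neighbours. Let $T_1,\dots,T_4$ be the matrices on
its edges, and $y_1,\dots,y_4$ the indices at their far ends. Summation over
the state of $u$ gives
\[
R_u(y_1,\dots,y_4):=\sum_{i_1,\dots,i_4}B_u(i_1,\dots,i_4)\prod_{k=1}^4T_k(i_k,y_k).
\]
If we read $y_1$ as the input and the other three indices as the output, then
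$R_u$ is the operator $(T_2^t\otimes T_3^t\otimes T_4^t)\,B_u\,T_1$. As in the
input-output factorization of \cite{MS}, all factors are contractions. So the
columns of $R_u$ have norm at most $1$. The same is true for the other choices
of the input, and hence $R_u$ is a link. The value of the network is $\sum W$,
where
\begin{equation}\label{eq:W}
W(x_{V\setminus I}):=\prod_{v\notin I}B_v\ \prod_{e\in E(\Gamma-I)}T_e\ \prod_{u\in I}R_u .
\end{equation}

\begin{proposition}\label{prop:prime}
There is an absolute constant $\theta>0$ such that $\sum|W|^{1-\theta}\le N$.
\end{proposition}

\begin{proof}
We use the duality between weighted sums and entropy, in the manner of
\cite{Fr}. Let $x_{V\setminus I}$ be random, with any law $\mu$ supported
where $W\ne0$, and put
\[
L:=-\EE\log|W|,\qquad \sigma:=L-\Ent(\mu)+\log N .
\]
We will show, for an absolute constant $C\ge1$, that
\begin{equation}\label{eq:goal}
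\Ent(\mu)\le\log N+C\sigma .
\end{equation}
With $\theta=1/(C+1)$ this reads $\Ent(\mu)-(1-\theta)L\le\log N$. For $\mu$
proportional to $|W|^{1-\theta}$, the left side equals
$\log\sum|W|^{1-\theta}$, and the proposition follows. All constants implied
by $O(\cdot)$ below are absolute.

\smallskip\noindent\emph{Two basic inequalities.}
Given $x_{V\setminus I}$, choose the states $x_u$ for $u\in I$ independently,
with probabilities proportional to $|B_u|\prod_{e\text{ at }u}|T_e|$. For a
vertex $v$ and an edge $e=\{h,h'\}$ put
\[
b_v:=\max_{k\text{ at }v}\Ent(x_v\mid x_k),\qquad
d_e=d_h=d_{h'}:=\max\{\Ent(x_h\mid x_{h'}),\Ent(x_{h'}\mid x_h)\}.
\]
Recall Gibbs' inequality: if $f\ge0$ and $\sum_jf(i,j)\le1$ for all $i$, then
$-\EE\log f(\xi,\zeta)\ge\Ent(\zeta\mid\xi)$ for any random pair
$(\xi,\zeta)$. It gives $-\EE\log|B_v|\ge b_v$ and
$-\EE\log|T_e|\ge\frac12d_e$. For $u\in I$ we have two estimates. Since $R_u$
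is a link,
\[
-\EE\log|R_u|\ge\tfrac12r_u,\qquad r_u:=\Ent(y_2,y_3,y_4\mid y_1),
\]
for any numbering of the neighbours. On the other hand, $|R_u|$ is at most the
normalizing constant in the conditional law of $x_u$, so that
\[
-\EE\log|R_u|\ge b_u+\tfrac12\sum_{e\text{ at }u}d_e-\Ent(x_u\mid x_{V\setminus I}).
\]
Let $Y\subset I$. Use the first estimate on $Y$ and the second on
$I\setminus Y$. By conditional independence we obtain
\begin{equation}\label{eq:lower}
\sigma\ge\log N+\sum_{v\notin Y}b_v+\frac12\sum_{e\in E(\Gamma-Y)}d_e
+\frac12\sum_{u\in Y}r_u-\Ent(x_{V\setminus Y}).
\end{equation}
Next, if $Y$ is any set such that $\Gamma-Y$ has a spanning tree $F$, then the
chain rule along $F$ gives
\begin{equation}\label{eq:upper}
\Ent(x_{V\setminus Y})\le\log N+\sum_{v\notin Y}b_v+\sum_{e\in F}d_e .
\end{equation}

\smallskip\noindent\emph{Step 1: the $d_e$ are nearly constant around each
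vertex.}
Put $\ell_v=\min_{e\text{ at }v}d_e$ if $v$ has degree four, and $\ell_v=0$
otherwise. Write $v(h)$ for the vertex of a half-edge $h$, and set
\[
\Lambda_Y:=\sum_{v\in Y}\ell_v,\qquad\Lambda:=\Lambda_V,\qquad
D:=\sum_h\bigl(d_h-\ell_{v(h)}\bigr).
\]
All terms of $D$ are non-negative, and
\begin{equation}\label{eq:D}
\frac12\sum_ed_e=\Lambda+\frac D4,\qquad
\sum_{e=vw}|\ell_v-\ell_w|\le D .
\end{equation}
For $t\ge0$ consider the components $P$ of the graph formed by $V$ and the
edges with $d_e\le t$. Let $n_t(P)$ count the half-edges at $P$ with $d_h>t$.
For a spanning tree $F$ of minimal weight, $\sum_Fd_e$ is the integral over
$t$ of the number of components minus one. So \eqref{eq:lower} and
\eqref{eq:upper} with $Y=\emptyset$ give
\[
\sigma\ge\frac12\sum_ed_e-\sum_{e\in F}d_e
=\int_0^\infty\Bigl(1+\sum_P\Bigl(\frac{n_t(P)}4-1\Bigr)\Bigr)\,dt .
\]
A component which is a single vertex $v$ of degree four contributes zero; this
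occurs exactly when $t<\ell_v$. A component with $\partial P\ge5$ has
$n_t(P)\ge5$ and contributes at least $n_t(P)/20$. As $\Gamma$ is prime, the
only other possible components are $V$ and the complement of a vertex. There
is at most one of these, and together with the term $1$ it contributes
$n_t(P)/4$. Hence the integrand is at least
$\frac1{20}\#\{h:\ell_{v(h)}\le t<d_h\}$, and
\begin{equation}\label{eq:step1}
0\le D\le20\sigma .
\end{equation}

\smallskip\noindent\emph{Step 2: the gain at the vertices of $I$.}
Order $V$ so that each vertex $v$ but the first has a half-edge $h(v)$ leading
to an earlier vertex. Let $x_{<v}$ be the earlier states, and put
$g_v:=\Ent(x_v\mid x_{<v})-b_v$. Then $g_v\le\log N$ for the first vertex, and
$\delta_v:=d_{h(v)}-g_v\ge0$ for the others. By \eqref{eq:lower} with
$Y=\emptyset$ and \eqref{eq:D},
\[
\sum_vg_v=\Ent(x_V)-\sum_vb_v\ge\log N+\Lambda-\sigma .
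\]
Since $\sum d_{h(v)}\le\Lambda+D$, it follows that
$\sum\delta_v\le D+\sigma=O(\sigma)$. For any half-edge $h$ at a vertex $v$
other than the first we have
\[
\Ent(x_h\mid x_{<v})\ge\Ent(x_v\mid x_{<v})-\Ent(x_v\mid x_h)\ge g_v\ge\ell_v-\delta_v .
\]
Number the neighbours $w_1,\dots,w_4$ of each $u\in I$ according to our order.
Then
\[
r_u\ge\sum_{k=2}^4\Ent(y_k\mid x_{<w_k})\ge\sum_{k=2}^4(\ell_{w_k}-\delta_{w_k}).
\]
Each $w_k$ has degree four, so it occurs for at most four vertices $u$. With
\eqref{eq:D} and \eqref{eq:step1} we get, for every $Y\subset I$,
\[
\sum_{u\in Y}r_u\ge3\Lambda_Y-O(\sigma).
\]
Suppose in addition that $\Gamma-Y$ is connected, with spanning tree $F$. Root
$F$ and assign each of its edges to the end further from the root. This shows
$\sum_Fd_e\le\Lambda-\Lambda_Y+D$. Moreover
$\frac12\sum_{E(\Gamma-Y)}d_e\ge\Lambda-2\Lambda_Y-D/2$. Inserting these three
bounds and \eqref{eq:upper} into \eqref{eq:lower} yields
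\[
\sigma\ge(\Lambda-2\Lambda_Y)+\tfrac32\Lambda_Y-(\Lambda-\Lambda_Y)-O(\sigma)
=\tfrac12\Lambda_Y-O(\sigma).
\]
Thus $\Lambda_Y=O(\sigma)$. Deleting a subset of one of the sets of Lemma
\ref{lem:cover} also leaves $\Gamma$ connected. We can therefore apply the
bound to their intersections with $I$, and get $\Lambda_I=O(\sigma)$.

By maximality, a vertex of degree four outside $I$ has a neighbour which lies
in $I$ or has degree at least five. So \eqref{eq:D} gives
$\Lambda\le5\Lambda_I+D$, and then
\begin{equation}\label{eq:step2}
\sum_ed_e=O(\sigma).
\end{equation}

\smallskip\noindent\emph{Step 3: the vertex entropies.}
Let $Y$ be one of the sets of Lemma \ref{lem:cover}. Each half-edge at $Y$ has
its partner outside $Y$, so that
$\Ent(x_V)\le\Ent(x_{V\setminus Y})+\sum_{h\text{ at }Y}d_h$. By
\eqref{eq:upper},
\[
\Ent(x_V)\le\log N+\sum_{v\notin Y}b_v+\sum_ed_e .
\]
Comparing this with \eqref{eq:lower} for the empty set gives
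$\sum_{v\in Y}b_v\le\sigma+\frac12\sum_ed_e=O(\sigma)$. These sets cover the
vertices of degree four, and $b_v=0$ at all other vertices by Definition
\ref{def:net}. Hence $\sum_vb_v=O(\sigma)$. Together with \eqref{eq:upper} and
\eqref{eq:step2} this gives $\Ent(\mu)\le\Ent(x_V)\le\log N+O(\sigma)$, which
is \eqref{eq:goal}.
\end{proof}

The links in \eqref{eq:W} connect $V\setminus I$. So by Lemma \ref{lem:list}
the value of a network on a prime graph can be computed within $\eta$ in
polynomial time. With fewer than four vertices one simply sums over the at most
$N^{12}$ relevant states.

\section{Proof of the General Case}\label{sec:gen}

We first treat $2$-edge connected graphs, for which $\rr(G)=1$. All cuts of
size at most four can be found in polynomial time, by deleting each set of at
most four edges in turn. We write $E_{ij}$ for the matrix units.

The following observation will be used twice. Let $\partial X=2$, and form a
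graph $X^\circ$ from the subgraph induced on $X$ by joining its two outgoing
half-edges into one edge. Then
\begin{equation}\label{eq:close}
\begin{gathered}
\text{each cut of $X^\circ$ has a side $Y$}\\
\text{such that its size is $\partial Y$, computed in the original graph.}
\end{gathered}
\end{equation}
Indeed, one takes a side containing at most one of the two half-edges.

\begin{proposition}\label{prop:a}
Theorem \ref{thm:main} holds in case {\rm(a)} for $2$-edge connected graphs,
with a non-negative output.
\end{proposition}

\begin{proof}
If $G$ is $3$-edge connected, apply Proposition \ref{prop:pos} and Lemma
\ref{lem:list}. Otherwise let $X$ be minimal with $\partial X=2$, and let
$a,b\in X$ be the ends of the two outgoing edges. By \eqref{eq:close},
$X^\circ$ is $3$-edge connected. So the subgraph induced on $X$ is $2$-edge
connected, and its matrix $M=M_{ab}$ is a contraction by Theorem
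\ref{thm:MS}.

The entry $M(i,j)$ is the graph sum of $X^\circ$ with $E_{ij}$ on the new
edge. We compute each entry within $\eta/N$ by a partial sum. The result
$\tilde M$ satisfies $0\le\tilde M\le M$ entrywise. It is therefore a
contraction, and $\|M-\tilde M\|\le\eta$. Replace $X$ and its two outgoing
edges by one edge, carrying the product of $\tilde M$ with the two outgoing
matrices. The new graph is $2$-edge connected and has fewer vertices. By
linearity and Theorem \ref{thm:MS}, the graph sum changes by at most $\eta N$.
We repeat this with $\eta=\eps/|V|$.
\end{proof}

\begin{proposition}\label{prop:b}
Consider a network with no cut of size one or three. Its value has modulus at
most $N$, and can be computed within $\eps N$ in polynomial time. In
particular, Theorem \ref{thm:main} holds in case {\rm(b)} for $2$-edge
connected graphs.
\end{proposition}

\begin{proof}
As long as there are at least two vertices and the graph is not prime, we
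apply the first available operation of the following list.
\begin{itemize}
\item[(i)] Remove a loop, by multiplying $B_v$ with its matrix and summing
over its two indices. This preserves \eqref{eq:l1}, since the entries of the
matrix have modulus at most $1$.
\item[(ii)] Replace a vertex of degree two and its edges by one edge, carrying
the product of the three contractions.
\item[(iii)] Choose a minimal set $X$ with $2\le|X|\le|V|-2$ and
$\partial X\le4$. Shrink it to a vertex, whose tensor $B_X$ is obtained from
the product of all factors inside $X$ by summing over all indices except those
on the outgoing half-edges.
\end{itemize}
If (i) and (ii) are not available, all degrees are at least four. So a set as
in (iii) exists, and $\partial X\in\{2,4\}$. By minimality,
\begin{equation}\label{eq:min}
\text{$\partial Y\ge4$ for $\emptyset\ne Y\subsetneq X$, with equality only if $|Y|=1$.}
\end{equation}
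Hence a partition of $X$ into $p\ge2$ parts is crossed by at least
$(4p-4)/2$ edges. Thus $X$ has two edge-disjoint spanning trees, and
$\|B_X\|_*\le1$ by Lemma \ref{lem:trees}.

Each operation therefore produces a network with the same value, and it
creates no new cut sizes. We end with a single vertex or a prime graph. In
both cases Lemma \ref{lem:trees} bounds the value by $N$. This proves the
first assertion.

The operations (i) and (ii) are carried out exactly. For (iii), we express
each entry of $B_X$ as the value of a network on a prime graph. If
$\partial X=4$, join the outgoing half-edges by identity edges to a new vertex,
whose tensor is the indicator of the prescribed indices. If $\partial X=2$, use
$X^\circ$ with a matrix unit on the new edge, and apply (i) if this edge is a
loop. By \eqref{eq:min} and \eqref{eq:close}, the graph is prime in both cases.

By Section \ref{sec:est} we can compute all entries of $B_X$ within
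$\eta/N^3$. Let $\tilde B$ be the result divided by $1+\eta$. Then
$\|\tilde B\|_*\le1$ and $\|\tilde B-B_X\|_*\le2\eta$. We continue with
$\tilde B$ in place of $B_X$. By linearity and the first assertion, this
changes the value by at most $2\eta N$. There are fewer than $|V|$ such steps,
and the final network can be evaluated within $\eta N$. So
$\eta=\eps/(2|V|)$ suffices.

Finally, in a $2$-edge connected graph every cut of size three is a bond. This
gives the last assertion, the graph without edges being trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quantity $N^{-\rr(G)}S(G)$ is multiplicative over components and has
modulus at most $1$. So we may assume that $G$ is connected, and by the two
propositions that it has a bridge. A bond of a block is a bond of $G$, and
loops do not affect cuts. Hence the propositions apply to each block, also
after loops have been added.

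Root the tree of blocks at a leaf. For a block $A$ other than the root, let
$a$ be the end in $A$ of the bridge towards the root, and let $\lambda(A)$ be
the number of leaves among $A$ and its descendants. Let $f_A(i)$ be
$N^{-\lambda(A)/2}$ times the graph sum of $A$ and its descendants, restricted
to $x_a=i$.

If $A$ is a leaf, then $\|f_A\|_2\le1$ by Theorem \ref{thm:MS}. Otherwise
$f_A(i)$ is the graph sum of $A$ with a loop $E_{ii}$ at $a$ and, for each
child $A'$, a loop $\diag(Tf_{A'})$. Here $T$ is the matrix on the bridge to
$A'$, and the loop sits at the end $b\in A$ of this bridge. Singling out one
child, we have $f_A=M_{ab}Tf_{A'}$, where $M_{ab}$ includes the loops of the
other children. By Theorem \ref{thm:MS}, $f_A$ is thus a multilinear function
of the $f_{A'}$, with
\[
\|f_A\|_2\le\prod_{A'}\|f_{A'}\|_2 .
\]

We work from the leaves to the root. Using the approximations already found
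for the children, we compute each entry of $f_A$ within $\eta/N$ and divide by
$1+\eta$. All vectors remain in the unit ball, and in case (a) they remain
non-negative. The $\ell^2$ error at $A$ is at most $2\eta$ plus the sum of the
errors at its children, and so at most $2\eta|V|$.

The root has one child $A'$, and $\rr(G)=(\lambda(A')+1)/2$. The number
$N^{-\lambda(A')/2}S(G)$ is the graph sum of the root with the loop
$\diag(Tf_{A'})$. It is linear in $f_{A'}$ and bounded by
$N^{1/2}\|f_{A'}\|_2$. We compute it within $\eta$, and take
$\eta=\eps/(3|V|)$.

For rational input, round each approximate table to the accuracy required of
it, downwards in case (a). Between roundings each table enters a product only
once, so all numbers have polynomial length.
\end{proof}

\section{Proof of the Ising Approximation}\label{sec:ising}

Following Barvinok \cite{Ba}, we truncate the Taylor series of $\log Z(zJ)$.
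Its coefficients are combinations of graph sums with even degrees, which we
approximate by Theorem \ref{thm:main}. To justify the truncation we need a
disc without zeros.

Let $\DD$ be the unit disc, and let $*$ denote the coefficientwise product of
power series. For $0\le\alpha<1$, let $S^*(\alpha)$ be the class of holomorphic
functions $g(z)=z+\cdots$ on $\DD$ with $\Re(zg'/g)>\alpha$. We use the
following theorem of Ruscheweyh \cite[Theorems 2.1 and 2.4]{Ru}. Suppose that
$\varphi$ is holomorphic on $\DD$, and that $\varphi*z(1-z)^{2\alpha-2}$ and
$g$ lie in $S^*(\alpha)$. Then $\varphi*g\in S^*(\alpha)$, and for each
holomorphic $F$ on $\DD$ the quotient $(\varphi*gF)/(\varphi*g)$ takes its
values in the closed convex hull of $F(\DD)$.

\begin{lemma}\label{lem:zero}
If $A$ is a real symmetric contraction, then $Z(zA/2)\ne0$ for $z\in\DD$.
\end{lemma}

\begin{proof}
Put $\Phi_0(z_1,\dots,z_N)=\det(1-M)^{-1/2}$ on $\DD^N$, where
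$M=\diag(z_i)A$. For small positive $z_i$ this is the expectation of
$\exp(\frac12\xi^tA\xi)$, for independent centred Gaussians $\xi_i$ of
variance $z_i$. Hence
\[
\Phi_0=\sum_\nu c_\nu\prod_i(2\nu_i-1)!!\,z_i^{\nu_i},
\]
where $c_\nu$ is the coefficient of $\prod_i\xi_i^{2\nu_i}$ in
$\exp(\frac12\xi^tA\xi)$. Obtain $\Phi_j$ from $\Phi_{j-1}$ by multiplying the
coefficient of $z_j^k$ by $k!/(2k)!$. Since $(2k-1)!!\,k!/(2k)!=2^{-k}$, we
have $\Phi_N(z,\dots,z)=Z(zA/2)$.

We show by induction that $\Phi_j$ has no zeros in $\DD^N$, and that
\[
\Re\,(z_i\partial_i\Phi_j/\Phi_j)\ge-\tfrac14\qquad(i>j).
\]
For $j=0$ the quotient equals $\frac12\bigl((1-M)^{-1}\bigr)_{ii}-\frac12$, and
$\Re\,(1-M)^{-1}\ge\frac12$ because $\|M\|<1$. For the step from $j-1$ to $j$,
fix all variables except $z=z_j$. By the hypothesis and the minimum principle,
$g=z\Phi_{j-1}$ lies in $S^*(3/4)$ up to a non-zero constant factor. We have
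$z\Phi_j=\varphi*g$, where $\varphi=\sum_kz^{k+1}k!/(2k)!$, and
\[
\varphi*z(1-z)^{-1/2}=ze^{z/4}\in S^*(3/4).
\]
Ruscheweyh's theorem gives $\Phi_j\ne0$. Applied to
$F=z_i\partial_i\Phi_{j-1}/\Phi_{j-1}$, it gives the inequality.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $G$ be connected, with $m$ edges and all degrees even and at least four.
Let the $T_e$ be contractions whose rows and columns have norm at most
$\rho\le1$. Then $|S(G)|\le N\rho^{m/2}$.
\end{lemma}

\begin{proof}
Fix the index at a vertex $v_0$, and follow an Euler tour from $v_0$. Call a
vertex live if it is $v_0$, or if it has been reached and still has unused
edges. Multiply the matrices of the edges used so far, and sum over the reached
vertices which are no longer live. This gives a function of the live indices.

Consider its $\ell^2$ norm when the tour passes from $a$ to $b$. If $b$ is new
and $a$ ceases to be live, we apply $T_e$ and the norm does not increase. In
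the other cases the norm is multiplied by at most $\rho$: we either create the
index of $b$ from a row of $T_e$, or sum the index of $a$ against a column, or
multiply by an entry. The first case occurs fewer than $|V|\le m/2$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
Since $\Tr J=0$, we have $\|J\|\le1-\gamma$. Subtracting a suitable multiple
of the identity from $J$ makes its norm at most $(1-\gamma)/2$, and changes
$Z(zJ)$ only by an exponential factor. By Lemma \ref{lem:zero},
$f(z)=\log Z(zJ)=\sum_{k\ge1}f_kz^k$ is holomorphic for $|z|<1/(1-\gamma)$.
There $\Re f\le N/2$, so the Borel--Carath\'eodory inequality gives
$|f_k|\le N(1-\gamma)^k$. With
\[
K=\bigl\lceil\gamma^{-1}\log\bigl(4N/(\gamma\eps)\bigr)\bigr\rceil
\]
it therefore suffices to compute $f_1+\dots+f_K$ within $\eps/2$. We choose
$C_\gamma$ so that the rows of $J$, and hence of all its positive powers, have
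norm at most $\rho=(2K)^{-12}$.

Let $\kappa_j$ be the cumulants of a random sign. Then $\kappa_2=1$, the odd
cumulants vanish, and $|\kappa_j|\le j^j$ by the moment-cumulant formula. A
partition $\pi$ of the $2k$ ends of $k$ labelled directed edges defines a graph
whose vertices are the parts. Put $\kappa_\pi=\prod_{P\in\pi}\kappa_{|P|}$,
and write $S_\pi(\cdot)$ for the graph sum as a function of the matrices on the
edges. The number $2^kk!f_k$ is the $k$-th cumulant of $s^tJs$. By the formula
for cumulants of products, it equals $\sum_\pi\kappa_\pi S_\pi(J,\dots,J)$,
summed over those $\pi$ whose graph is connected.

There are $2^{k-1}(k-1)!$ partitions which give a cycle. In the other graphs
we suppress the vertices of degree two, leaving $m$ chains. The chains can be
labelled and directed in $2^mm!$ ways, and the original edges in $2^kk!$ ways.
Hence
\begin{equation}\label{eq:fk}
f_k=\frac{\Tr J^k}{2k}+\sum_{m=2}^k\frac1{2^mm!}\sum_{\pi\in\mathcal P_m}\kappa_\pi
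\sum_{\substack{t_1+\dots+t_m=k\\ t_i\ge1}}S_\pi(J^{t_1},\dots,J^{t_m}),
\end{equation}
where $\mathcal P_m$ consists of the partitions of $2m$ ends whose graph is
connected and has all degrees even and at least four.

Both $|\mathcal P_m|$ and $|\kappa_\pi|$ are at most $(2m)^{2m}$. So for given
$m$ and all $k\le K$ together, the number of terms and the sum of the moduli of
their coefficients are at most $(2K)^{5m}$. By Lemma \ref{lem:euler} these
terms contribute at most $N(2K)^{-m}$. Let $m_0$ be the least integer with
$(2K)^{m_0}\ge4N/\eps$. The terms with $m>m_0$ contribute at most $\eps/4$,
and we discard them.

For the remaining terms, the number and the total coefficient are at most
$2(2K)^{5m_0}\le2(8KN/\eps)^5$. Their graphs are connected with even degrees,
so all their cuts are even and $\rr=1$. By Theorem \ref{thm:main}(b) we can
compute each of them to an accuracy which makes the total error at most
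$\eps/4$, with $(N/\eps)^{O_\gamma(1)}$ operations in all. The traces in
\eqref{eq:fk} are computed exactly.
\end{proof}

\end{document}
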